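\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage[textwidth=470pt,textheight=650pt,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{A short proof that continuous-time weakly self-avoiding walk on $\Z$
has strictly increasing speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu proved that the continuous-time weakly self-avoiding walk on $\Z$ has a
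deterministic escape speed, which is an analytic function of the repelling
strength with strictly positive derivative. We give a short, self-contained
proof. A count of edge crossings expresses the two-point function through one
positive matrix and the shift operator. The law of large numbers then follows
from Markov's inequality, and the monotonicity from Chebyshev's inequality for
monotone functions. The proof needs no smoothness of the interaction, and it
gives exponential concentration of the endpoint.
\end{abstract}

\section{Introduction}

Weakly self-avoiding walk is obtained from simple random walk by giving less
weight to paths that spend a long time at the same site. In one dimension, any
amount of this repulsion makes the walk ballistic. For the discrete-time model,
Greven and den Hollander \cite{GH} proved a law of large numbers, expressed the
speed through the top eigenvalue of a matrix, and conjectured that the speed
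increases with the repulsion. K\"onig \cite{Konig} added a central limit theorem.

Liu \cite{Liu} proved existence and strict monotonicity of the speed for the
continuous-time model. The existence proof in \cite{Liu} combines a
supersymmetric representation, an infinite-volume limit controlled by
interpolation in weighted $L^r$ spaces, and a complex Tauberian theorem. The
monotonicity proof expands second derivatives of an eigenvalue into an infinite
series, whose terms are signed by multivariate stochastic dominance. Recently,
Liu \cite{Liu2} settled the discrete-time conjecture, starting from the same
series.

In this paper we reprove the continuous-time theorem without these tools.
We work directly on $\Z$, and we use the Laplace transform only at real
arguments. For the monotonicity, we compare two Perron eigenvectors, and no
formula for a second derivative of the eigenvalue is needed.

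Several ingredients come from earlier work. The description of a walk by its
edge crossings is due to Knight \cite{Knight}, and it underlies the matrix of
\cite{GH}. A formula of the type of Proposition~\ref{prop:G}, with a shifted
matrix for the sites outside the interval between the endpoints, and a
corresponding spectral comparison were used for a discrete-time charged polymer
in \cite{CHPP}. Our path count is the last-exit bijection of \cite{AB}, and
Lemma~\ref{lem:time}(i) is the usual submultiplicativity bound \cite{MS}.
The reduction of monotonicity to a differential inequality is from \cite{GH}.
The idea of using the monotonicity of $\phi(t)/t$ under a size-biased local
time distribution is from \cite{Liu}. The first two steps of
Lemma~\ref{lem:ratio} are instances of the classical fact that totally positive
kernels preserve monotone ratios \cite{Karlin}.

\subsection{The model and main results}

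Let $X$ be the walk on $\Z$ that starts at $0$ and jumps to each neighbour at
rate $1$. We write $E$ for its expectation and
$L_{T,x}=\int_0^T \1_{X(s)=x}\,ds$ for its local times. The words
\emph{increasing} and \emph{decreasing} are meant in the weak sense.
Fix a function $\phi:[0,\infty)\to[0,\infty)$ such that
\begin{equation}\label{H}\tag{H}
\phi(0)=0,\qquad \phi(t)/t \text{ is increasing on }(0,\infty),\qquad
\lim_{t\to\infty}\phi(t)/t=\infty .
\end{equation}
The standard example is $\phi(t)=t^2$. These are hypotheses (H0), (H2) and (H3)
of \cite{Liu}; the regularity hypotheses (H1) and (H4) made there will not be
needed. For $g>0$, the weakly self-avoiding walk measure $\P^{g,T}$ has
expectation
\begin{equation}
\E^{g,T}[\,\cdot\,]=\frac{E[W_T\,\cdot\,]}{E[W_T]},\qquad
W_T=\exp\Big(-g\sum_{x\in\Z}\phi(L_{T,x})\Big).
\end{equation}
Our goal is the following result, which is \cite[Theorem~1.1]{Liu}.

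\begin{theorem}\label{thm:main}
Assume \eqref{H}. There is an analytic function
$\theta:(0,\infty)\to(0,\infty)$ such that, for every $g>0$, we have
$\theta'(g)>0$ and
\begin{equation}\label{eq:LLN}
\lim_{T\to\infty}\P^{g,T}\bigg(\Big|\frac{X(T)}{T}-\theta(g)\Big|\ge\eps
\;\bigg|\;X(T)>0\bigg)=0\qquad\text{for all }\eps>0.
\end{equation}
\end{theorem}

The proof also gives an exponential rate, together with the moment asymptotics
of \cite[Theorem~1.2]{Liu}.

\begin{theorem}\label{thm:exp}
Assume \eqref{H}, and let $g,\eps>0$. There are constants $C,c>0$ such that
\begin{equation}\label{eq:exp}
\P^{g,T}\bigg(\Big|\frac{|X(T)|}{T}-\theta(g)\Big|\ge\eps\bigg)\le Ce^{-cT}
\qquad(T\ge1).
\end{equation}
Moreover, $T^{-k}\,\E^{g,T}[X(T)^k\mid X(T)>0]\to\theta(g)^k$ as $T\to\infty$,
for every $k\in\N$.
\end{theorem}

Section~\ref{sec:2pt} computes the two-point function and defines $\theta$.
Section~\ref{sec:time} proves Theorem~\ref{thm:exp} and \eqref{eq:LLN}.
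Section~\ref{sec:mono}, which does not depend on Section~\ref{sec:time},
proves that $\theta'>0$.

\section{Two-point function}\label{sec:2pt}

For $g>0$, $\nu\in\R$ and $j\in\Z$, the two-point function is
\begin{equation}
G_j=G_j(g,\nu)=\int_0^\infty E\big[W_T\1_{X(T)=j}\big]e^{-\nu T}\,dT
\in[0,\infty].
\end{equation}
By symmetry, $G_{-j}=G_j$. We put $p(t)=e^{-g\phi(t)-\nu t}$, so that
$W_Te^{-\nu T}=\prod_x p(L_{T,x})$. By \eqref{H}, both $p$ and $\phi p$ decay
faster than any exponential.

\subsection{Transfer matrix}

We work in $\ell^2=\ell^2(\{0,1,2,\dots\})$, with first basis vector $e_0$ and
shift $S(f_0,f_1,\dots)=(0,f_0,f_1,\dots)$. Let $\pi_t(m)=e^{-t}t^m/m!$ be the
Poisson distribution, and note that $\|\pi_t\|\le1$. Define the symmetric matrix
\begin{equation}\label{eq:K}
K(m,n)=\int_0^\infty p(t)\,\pi_t(m)\,\pi_t(n)\,dt\qquad(m,n\ge0).
\end{equation}
Its Hilbert--Schmidt norm is at most $\int_0^\infty p$, so $K$ is a compact
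operator on $\ell^2$. With $\hat f(t)=\sum_m f(m)\pi_t(m)$, we have, for real
$f\in\ell^2$,
\begin{equation}\label{eq:Kf}
(Kf)(m)=\int_0^\infty p(t)\hat f(t)\pi_t(m)\,dt,\qquad
\langle f,Kf\rangle=\int_0^\infty p(t)\hat f(t)^2\,dt\ge0 .
\end{equation}

\begin{proposition}\label{prop:G}
For all $g>0$, $\nu\in\R$ and $j\ge0$,
\begin{equation}\label{eq:G}
G_j=\sum_{l,r\ge0}\big\langle (SK)^le_0,\;K^{j+1}(SK)^re_0\big\rangle .
\end{equation}
\end{proposition}

\begin{proof}
We show that the $(l,r)$ term is the contribution of the walks whose range is
$[-l,j+r]$. All terms are non-negative, so sums and integrals can be
rearranged freely.

Fix a nearest-neighbour path from $0$ to $j$ with this range. The probability
that $X$ makes exactly these steps up to time $T$ has density $e^{-2T}$ in the
jump times. After integration over $T$, the durations of all visits, including
the final one, range independently over $(0,\infty)$. The path therefore
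contributes to $G_j$ a product over its range, in which a site visited $k+1$
times has the factor
\begin{equation}\label{eq:site}
\int_0^\infty p(t)e^{-2t}\frac{t^k}{k!}\,dt .
\end{equation}

The last visit to a site $x\ne j$ ends with a step towards $j$, and the last
visit to $j$ ends the path. Record the directions of the steps that end the
\emph{other} visits to $x$. This gives a word with, say, $m_x$ letters ``left''
and $n_x$ letters ``right'', and $x$ is visited $m_x+n_x+1$ times. The net
number of steps from $x$ to $x+1$ is $\1_{0\le x<j}$. Hence
\begin{equation}\label{eq:constraint}
m_{-l}=n_{j+r}=0,\qquad
m_{x+1}=\begin{cases}
n_x+1 & (-l\le x<0),\\
n_x & (0\le x<j),\\
n_x-1 & (j\le x<j+r).
\end{cases}
\end{equation}

Conversely, every family of words obeying \eqref{eq:constraint} comes from
exactly one path. To see this, append a letter pointing towards $j$ to the word
at each $x\ne j$. Start at $0$, and always follow the first unused letter at the
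current site, until that site has none left. By \eqref{eq:constraint}, the
letters define a unit flow from $0$ to $j$, so this procedure can stop only at
$j$. The unused letters then cross each edge equally often in the two
directions. Suppose that all letters at $y$ have been used, as is the case for
$y=j$, and let $x$ be a neighbour of $y$ in $[-l,j+r]$ that is farther from $j$.
No unused letter leads from $y$ to $x$, so none leads from $x$ to $y$. Thus the
last letter at $x$ has been used, and with it all letters at $x$. By induction,
the path uses every letter, as required.

There are $\binom{m_x+n_x}{m_x}$ possible words at $x$. This number times
\eqref{eq:site}, with $k=m_x+n_x$, equals $K(m_x,n_x)$. Finally, the sum of
$\prod_xK(m_x,n_x)$ subject to \eqref{eq:constraint} is the matrix element
$\langle e_0,(KS^*)^lK^{j+1}(SK)^re_0\rangle$, which is the $(l,r)$ term of
\eqref{eq:G}.
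\end{proof}

\subsection{Critical parameter and properties of $K$}

Let $\lambda=\lambda(g,\nu)=\|K\|$. Subscripts $g$ and $\nu$ denote partial
derivatives.

\begin{lemma}\label{lem:K}
Let $g>0$ and $\nu\in\R$.
\begin{enumerate}
\item[(i)] $\lambda$ is a simple eigenvalue of $K$, with a strictly positive
unit eigenvector $h$.
\item[(ii)] $\lambda$ is analytic in $(g,\nu)$, and
\begin{equation}\label{eq:derivs}
\lambda_\nu=-\int_0^\infty t\,p(t)\hat h(t)^2\,dt<0,\qquad
\lambda_g=-\int_0^\infty \phi(t)\,p(t)\hat h(t)^2\,dt .
\end{equation}
\item[(iii)] $\|KS\|<\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is the Perron--Frobenius argument. Since $K$ is compact and positive
semidefinite, $\lambda$ is an eigenvalue. All entries of $K$ are strictly
positive, so a real eigenvector $f$ for $\lambda$ cannot take both signs:
otherwise $\langle|f|,K|f|\rangle>\langle f,Kf\rangle=\lambda\|f\|^2$. As
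$f=Kf/\lambda$, it has no zeros either. No two such vectors are orthogonal, so
$\lambda$ is simple.

(ii) By dominated convergence, \eqref{eq:K} defines a holomorphic
operator-valued function on $\{\operatorname{Re}g>0\}\times\C$. Analyticity of
$\lambda$ is then standard \cite[Chapter~VII]{Kato}. Indeed, fix a real point,
with eigenvector $h$, and a small circle around its top eigenvalue. Near this
point, the projection $\Pi=\frac1{2\pi i}\oint(z-K)^{-1}dz$ is holomorphic and
has rank one. So the only eigenvalue inside the circle is the holomorphic
function $\langle h,K\Pi h\rangle/\langle h,\Pi h\rangle$. At real parameters it
equals $\|K\|$, by continuity of the norm. Next, with $h$ still frozen,
$\lambda-\langle h,Kh\rangle$ is non-negative at real parameters and vanishes at
the chosen point. Its gradient vanishes there, and \eqref{eq:Kf} gives
\eqref{eq:derivs}.

(iii) The compact operator $KS$ attains its norm at some unit vector $f$. The
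unit vector $Sf$ is not a multiple of $h$, because $(Sf)(0)=0<h(0)$. By (i) and
the spectral theorem, $\|KSf\|<\lambda$.
\end{proof}

Since $K(0,0)\le\lambda\le\int_0^\infty p$, the eigenvalue $\lambda$ decreases
from $\infty$ to $0$ as $\nu$ runs over $\R$. Let $\nu_c=\nu_c(g)$ be the unique
solution of $\lambda(g,\nu_c)=1$, and define
\begin{equation}\label{eq:theta}
\theta(g)=-\frac1{\lambda_\nu(g,\nu_c(g))}>0 .
\end{equation}
By the implicit function theorem, $\nu_c$ and $\theta$ are analytic on
$(0,\infty)$.

\subsection{Two-point function near the critical parameter}

For $a\in\R$, let $Z_a(T)=E[W_Te^{a|X(T)|}]$.

\begin{proposition}\label{prop:laplace}
Fix $g>0$. There is an open interval $I\ni\nu_c$ such that, for all $\nu\in I$
and $a\in\R$,
\begin{equation}
\int_0^\infty Z_a(T)e^{-\nu T}\,dT<\infty
\quad\text{if and only if}\quad e^a\lambda(g,\nu)<1 .
\end{equation}
\end{proposition}

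\begin{proof}
By Lemma~\ref{lem:K}(iii) and continuity, $\|KS\|<1$ on an open interval
$I\ni\nu_c$. Since $(SK)^r=S(KS)^{r-1}K$ for $r\ge1$, the series
$u=\sum_{r\ge0}(SK)^re_0$ converges in $\ell^2$ when $\nu\in I$, and
\eqref{eq:G} becomes
\begin{equation}\label{eq:Gu}
G_j=\langle u,K^{|j|+1}u\rangle .
\end{equation}
We have $u\ge e_0$ entrywise, so $\langle u,h\rangle\ge h(0)>0$. The spectral
theorem now gives
$h(0)^2\lambda^{|j|+1}\le G_j\le\|u\|^2\lambda^{|j|+1}$. The integral in the
statement equals $\sum_{j\in\Z}e^{a|j|}G_j$, and the claim follows.
\end{proof}

\begin{remark}
Formula \eqref{eq:Gu} also yields the critical exponents of
\cite[Theorem~1.3]{Liu}. It gives
$G_j=\langle u,h\rangle^2\lambda^{|j|+1}+O(\rho^{|j|})$ with some $\rho<1$,
uniformly for $\nu$ near $\nu_c$. The coefficient $\langle u,h\rangle^2$ is
continuous in $\nu$; let $A>0$ be its value at $\nu_c$. Then
$G_j(g,\nu_c)\to A$ as $|j|\to\infty$, and for each integer $k\ge0$ we have
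$\sum_j|j|^kG_j\sim 2A\,k!\,(\theta(g)/(\nu-\nu_c))^{k+1}$ as
$\nu\downarrow\nu_c$.
\end{remark}

\section{Time asymptotics}\label{sec:time}

In this section $g$ is fixed, and we write $\theta=\theta(g)$ and
$\lambda(\nu)=\lambda(g,\nu)$. We need only two one-sided bounds at fixed time.

\begin{lemma}\label{lem:time}
\begin{enumerate}
\item[(i)] $Z_0(T)\ge e^{\nu_cT}$ for all $T>0$.
\item[(ii)] If $\nu\in I$ and $e^a\lambda(\nu)<1$, then
$\sup_{T\ge1}Z_a(T)e^{-\nu T}<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\phi(t)/t$ is increasing, $\phi(s+t)\ge\phi(s)+\phi(t)$. By the
Markov property, it follows that $Z_0(s+t)\le Z_0(s)Z_0(t)$. If
$q=Z_0(T)e^{-\nu_cT}<1$ for some $T>0$, then
\[
\int_0^\infty Z_0(t)e^{-\nu_ct}\,dt
\le\sum_{n\ge0}q^n\int_0^TZ_0(t)e^{-\nu_ct}\,dt<\infty .
\]
This contradicts Proposition~\ref{prop:laplace}, because $\lambda(\nu_c)=1$.

(ii) Let $T\ge1$ and $t\in[T-1,T]$. We have $W_T\le W_t$, and
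$a|X(T)|\le a|X(t)|+|a|N$, where $N$ is the number of jumps in $(t,T]$. The
variable $N$ is Poisson with mean at most $2$, and it is independent of the walk
up to time $t$. Hence $Z_a(T)e^{-\nu T}\le C Z_a(t)e^{-\nu t}$, where $C$
depends only on $a$ and $\nu$. Integrate over $t\in[T-1,T]$ and apply
Proposition~\ref{prop:laplace}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp} and of \eqref{eq:LLN}]
Let $v\ne\theta$. By \eqref{eq:theta},
\[
\log\big(e^a\lambda(\nu_c+av)\big)=a\Big(1-\frac v\theta\Big)+O(a^2)
\qquad(a\to0).
\]
We can therefore fix a small $a\ne0$, with the sign of $v-\theta$, such that
$\nu=\nu_c+av$ lies in $I$ and $e^a\lambda(\nu)<1$. The two parts of
Lemma~\ref{lem:time} give
\begin{equation}\label{eq:mgf}
\E^{g,T}\big[e^{a(|X(T)|-vT)}\big]=\frac{Z_a(T)e^{-avT}}{Z_0(T)}
\le Z_a(T)e^{-\nu T}\le C\qquad(T\ge1).
\end{equation}
Take $v=\theta\pm\eps/2$. On the event $\pm(|X(T)|-\theta T)\ge\eps T$, the
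exponent on the left is at least $|a|\eps T/2$. Markov's inequality then proves
\eqref{eq:exp}.

For $v>\theta$, \eqref{eq:mgf} and the inequality
$e^{a(|X(T)|/T-v)}\le1+e^{a(|X(T)|-vT)}$ show that $|X(T)|/T$ has an exponential
moment bounded uniformly in $T\ge1$. Thus $|X(T)|/T$ converges to $\theta$ in
probability and with all its moments. In particular, $\P^{g,T}(X(T)=0)\to0$. By
symmetry, the law of $X(T)$ given $X(T)>0$ is the law of $|X(T)|$ given
$X(T)\ne0$. This proves \eqref{eq:LLN} and the moment asymptotics.
\end{proof}

\section{Monotonicity of speed}\label{sec:mono}

\subsection{Reduction}

Let $R(g,\nu)=\lambda_g/\lambda_\nu$. Differentiating $\lambda(g,\nu_c(g))=1$
gives $\nu_c'=-R$. Hence, by \eqref{eq:theta},
\begin{equation}\label{eq:reduction}
\frac{\theta'(g)}{\theta(g)}
=-\frac{\lambda_{\nu g}-R\lambda_{\nu\nu}}{\lambda_\nu}
=-R_\nu\qquad\text{at }\nu=\nu_c(g).
\end{equation}
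So we may hold $g$ fixed and vary only $\nu$. The next proposition completes the
proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:R}
$R_\nu(g,\nu)<0$ for all $g>0$ and $\nu\in\R$.
\end{proposition}

\subsection{Comparison of eigenvectors}

For a finite non-zero measure $\mu$ on $[0,\infty)$, write
$\Av_\mu F=\int F\,d\mu\big/\int d\mu$. If one of the functions $F$ and $w>0$ is
increasing and the other is decreasing, and if $F$, $w$ and $Fw$ are integrable,
then
\begin{equation}\label{eq:cheb}
\Av_{w\mu}F\le\Av_\mu F .
\end{equation}
This is Chebyshev's inequality. It follows by integrating
$(F(s)-F(t))(w(s)-w(t))\le0$ against $\mu\otimes\mu$.

Fix $g$ and $\nu$. We keep the notation $p,K,\lambda,h$ for the objects at
$(g,\nu)$. For $\delta>0$, we write $K_\delta,\lambda_\delta,h_\delta$ for those
at $(g,\nu+\delta)$, where $p(t)$ is replaced by $e^{-\delta t}p(t)$.

\begin{lemma}\label{lem:ratio}
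The function $\hat h_\delta/\hat h$ is decreasing on $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the set of strictly positive $f\in\ell^2$ for which $f/h$ is
decreasing.

\smallskip\noindent
\emph{Step 1: if $f\in\mathcal C$, then $\hat f/\hat h$ is decreasing.}
The ratio $\hat f(t)/\hat h(t)$ is the average of the bounded decreasing
sequence $f/h$ with weights $h(m)t^m/m!$. Raising $t$ to $t'$ multiplies the
weights by $(t'/t)^m$, which is increasing in $m$. Apply \eqref{eq:cheb}.

\smallskip\noindent
\emph{Step 2: if $f\in\mathcal C$, then $K_\delta f\in\mathcal C$.}
By \eqref{eq:Kf} and $Kh=\lambda h$, the ratio $(K_\delta f)(m)/(\lambda h(m))$
is the average of $e^{-\delta t}\hat f(t)/\hat h(t)$ with respect to
$t^me^{-t}p(t)\hat h(t)\,dt$. The function being averaged is bounded, and it is
decreasing by Step~1. Raising $m$ to $m+1$ multiplies the measure by $t$. Apply
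\eqref{eq:cheb} again.

\smallskip\noindent
\emph{Step 3.}
Since $h\in\mathcal C$, Step~2 shows that
$\lambda_\delta^{-n}K_\delta^nh\in\mathcal C$ for all $n$. By the spectral
theorem, these vectors converge to $\langle h,h_\delta\rangle h_\delta$, a
positive multiple of $h_\delta$. Hence $h_\delta\in\mathcal C$, and Step~1
gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:R}]
Let $F(t)=\phi(t)/t$, and let $\mu$ be the probability measure on $(0,\infty)$
proportional to $t\,p(t)\hat h(t)^2\,dt$. By \eqref{eq:derivs},
$R(g,\nu)=\Av_\mu F$. Passing from $\nu$ to $\nu+\delta$ multiplies the measure
by $e^{-\delta t}(\hat h_\delta/\hat h)^2$, up to normalization. The function
$F$ is increasing, and $(\hat h_\delta/\hat h)^2$ is bounded and decreasing by
Lemma~\ref{lem:ratio}. So \eqref{eq:cheb} gives
\[
R(g,\nu+\delta)\le\Av_{e^{-\delta t}\mu}F\qquad(\delta\ge0),
\]
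with equality at $\delta=0$. We compare the right derivatives of the two sides
at $\delta=0$, and obtain
\[
R_\nu(g,\nu)\le-\Cov_\mu(F(t),t)
=-\frac12\iint\big(F(s)-F(t)\big)(s-t)\,d\mu(s)\,d\mu(t).
\]
The right-hand side is strictly negative, because $F$ is increasing and
unbounded and $\mu$ has a strictly positive density on $(0,\infty)$.
\end{proof}

\end{document}
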